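\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm, hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\numberwithin{equation}{section}

\title[Equations with few solutions]{An elementary proof of Aaronson's theorem on the number of solutions to a linear equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aaronson proved that for every $\eps > 0$ there is an equation $a_1x_1 + a_2x_2 + a_3x_3 = 0$ with at most $\left(\frac{1}{12} + \eps\right)|S|^2$ solutions in every large set $S$ of integers, and that $\frac{1}{12}$ cannot be lowered. His proof uses a structure theorem of Balog--Szemer\'edi--Gowers type and Bukh's theorem on sums of dilates.

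We give a short, self-contained proof, which only involves counting elements of $S$ in residue classes. It shows that the coefficients $1, p, q$ work for any two distinct primes $p, q > 2e^{12/\eps}$. The same method recovers Aaronson's theorems on equations in $k$ variables and on systems of two equations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix nonzero coprime integers $a_1, a_2$ and $a_3$. This paper concerns the question of how many solutions the equation
\begin{equation}\label{eqn:main}
a_1x_1 + a_2x_2 + a_3x_3 = 0
\end{equation}
can have in a set of integers of a prescribed size.

\begin{definition}
For finite $S \subseteq \Z$, write $T(S)$ for the number of solutions to \eqref{eqn:main} in $S^3$, and put
\[
\gamma_{a_1,a_2,a_3} = \limsup_{n \to \infty} \, \max_{|S| = n} \frac{T(S)}{n^2}.
\]
\end{definition}

Few of these constants are known. The rearrangement inequalities of Hardy and Littlewood \cite{HL}, Gabriel \cite{Gabriel} and Lev \cite{Lev} give $\gamma_{1,1,\pm 1} = \frac34$. Green and Sisask \cite{GreenSisask} showed that $\gamma_{1,-2,1} = \frac12$, and Lev and Pinchasi \cite{LevPinchasi} that $\gamma_{1,-2,-1} = \frac12$. More recently, Korsky \cite{Korsky} proved that $\gamma_{1,2,-3} \leq \frac{47}{122}$. Randjelovi\'c, Shao, Xu, Zhang and Zhou \cite{RSXZZ} expressed $\gamma_{a_1,a_2,a_3}$ as a supremum of finite optimisation problems, and deduced that $\gamma_{1,1,a} \to \frac15$ as $a \to \infty$.

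An example of Aaronson gives a lower bound for all coefficients at once.

\begin{proposition}[{\cite[Proposition 1.2]{Aaronson}}]\label{prop:lower}
We always have $\gamma_{a_1,a_2,a_3} \geq \frac{1}{12}$.
\end{proposition}

\begin{proof}
Let $S$ be the union of the dilates of $\{-m, \dots, m\}$ by $a_2a_3$, $a_1a_3$ and $a_1a_2$. Each of the $3m^2 + 3m + 1$ triples in $\{-m, \dots, m\}^3$ with sum zero gives a solution to \eqref{eqn:main} in $S$. As $|S| \leq 6m + 3$, we get $T(S) \geq \frac{1}{12}|S|^2$.
\end{proof}

Our aim is to give a simpler proof of his main theorem, which says that no larger constant is valid for all equations.

\begin{theorem}[{\cite[Theorem 1.4]{Aaronson}}]\label{thm:main}
For each $\eps > 0$, some nonzero, pairwise coprime integers $a_1, a_2, a_3$ satisfy $\gamma_{a_1,a_2,a_3} \leq \frac{1}{12} + \eps$.
\end{theorem}

We will prove this in the explicit form
\begin{equation}\label{eqn:explicit}
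\gamma_{1,p,q} \leq \frac{1}{12} + \frac{12}{\log(p/2)} \qquad \text{for all odd primes } p < q.
\end{equation}

The difficulty in Theorem \ref{thm:main} is to label the elements of $S$ so that, in almost every solution, the labels of $x_1, x_2$ and $x_3$ differ in a prescribed way. Aaronson first cuts $S$ into pieces of small doubling and a remainder, using a structure theorem of Green and Sisask \cite{GreenSisask} which rests on the Balog--Szemer\'edi--Gowers theorem. He then forms a graph on the pieces, and controls its cycles with Ruzsa's triangle inequality and Bukh's theorem on sums of dilates \cite{Bukh}.

We will use none of these results, and define the labels by a formula instead. The \emph{level} of $x \in S$ is the largest $j$ for which the number of elements of $S$ congruent to $x$ modulo $p^j$ reaches a certain threshold. Dilating a set by $p$ raises every level by one. On the other hand, if the threshold is chosen at random, then the three terms of \eqref{eqn:main} have the same level in all but a few solutions. These two facts give the labelling.

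Several of the ingredients have appeared before. The count that takes us from the labelling to the constant $\frac{1}{12}$ is Aaronson's \cite[Lemma 3.4]{Aaronson}. The closest precedent for the labelling itself is \cite[Section 5]{RSXZZ}, where the weights of the residue classes in a solution are compared, and are then sorted by a threshold chosen at random on a logarithmic scale. That argument takes place at a single modulus, after $S$ has been replaced by a model set by means of the Green--Sisask theorem and the arithmetic regularity lemma. The new point here is that Lemmas \ref{lem:maximal} and \ref{lem:gentle} let us work with $S$ itself. Sums which telescope over the moduli $p^j$ are also used by Korsky \cite{Korsky}. Lemma \ref{lem:gentle} is an elementary instance of a principle familiar from Hochman's inverse theorem (see \cite{Hochman}): at most scales, an additively structured set branches either fully or not at all.

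Section \ref{sec:lemmas} contains the lemmas, all with proofs, and Section \ref{sec:proof} deduces Theorem \ref{thm:main}. The remaining two sections are not needed for that theorem. They show that the method also gives Aaronson's upper bounds for equations in $k$ variables (Section \ref{sec:k}) and for systems of two equations (Section \ref{sec:systems}).

\subsection*{Notation}

For finite sets $A_1, \dots, A_k \subseteq \Z$, let $N(A_1, \dots, A_k)$ count the tuples in $A_1 \times \dots \times A_k$ with sum zero. The dilate $\{ax : x \in S\}$ is written $a \cdot S$, and $v_p(a)$ is the exponent of the prime $p$ in $a$. Logarithms are natural. Implied constants may depend on any subscripts shown, and $o(1)$ tends to zero as $|S| \to \infty$ with the coefficients fixed.

\section{Combinatorial Lemmas}\label{sec:lemmas}

We begin with a weak form of \cite[Lemma 2]{LevPinchasi}, proved by the standard device of deleting extreme elements.

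\begin{lemma}\label{lem:three_sets}
If $A, B, C \subseteq \Z$ have sizes $a, b, c$, then
\[
4N(A,B,C) \leq ab + bc + ca + a + b + c.
\]
\end{lemma}

\begin{proof}
We induct on $a + b + c$. By symmetry we may assume that $c \leq a, b$, and the case $c = 0$ is trivial. If $x \in A$ and $y \in B$ satisfy $\max A + y = x + \min B$, then $x = \max A$ and $y = \min B$. So each $z \in C$ lies in at most one zero-sum triple $(x,y,z)$ with $x = \max A$ or $y = \min B$. Deleting $\max A$ from $A$ and $\min B$ from $B$ therefore lowers the left hand side by at most $4c$, while it lowers the right hand side by $a + b + 2c + 1 > 4c$.
\end{proof}

For the rest of this section, $p$ is an odd prime and $A, B, C \subseteq \Z$ are sets of the same size $n \geq 2$. A \emph{triple} will mean an element $(x,y,z)$ of $A \times B \times C$ with $x + y + z = 0$. For $x \in A$ and $j \geq 0$, put
\[
A_j(x) = |A \cap (x + p^j\Z)|,
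\]
and define $B_j(y)$ for $y \in B$ in the same way. As $j$ grows, these numbers decrease weakly from $n$ to $1$.

\begin{definition}
For $0 < t \leq \log n$, the \emph{level} of $x$ in $A$ is
\[
h_{p,t}(x; A) = \max\{j \geq 0 : A_j(x) \geq e^t\}.
\]
\end{definition}

For a nonzero integer $a$, we have $x \equiv x' \pmod{p^j}$ exactly when $ax \equiv ax' \pmod{p^{j + v_p(a)}}$. Hence
\begin{equation}\label{eqn:dilate}
h_{p,t}(ax; a \cdot A) = h_{p,t}(x; A) + v_p(a).
\end{equation}

We want to show that $x$ seldom has a higher level than $y$ in a triple. The first step is to show that $A_j(x)$ is seldom much larger than $B_j(y)$, for all $j$ simultaneously. For a triple $(x,y,z)$, let
\[
\Delta(x,y) = \max_{j \geq 0} \, \log \frac{A_j(x)}{B_j(y)}.
\]
Taking $j = 0$ shows that $\Delta(x,y) \geq 0$. We bound it by the usual argument for Doob's maximal inequality.

\begin{lemma}\label{lem:maximal}
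The sum of $\Delta(x,y)$ over all triples is at most $n^2$.
\end{lemma}

\begin{proof}
Fix $z \in C$ and $\lambda > 0$. Call a residue class $U$ modulo a power of $p$ \emph{unbalanced} if
\[
|B \cap (-z - U)| < e^{-\lambda}|A \cap U|.
\]
If a triple $(x,y,z)$ has $\Delta(x,y) > \lambda$, then $x$ lies in an unbalanced class, and hence in a maximal one $U$; and then $y \in B \cap (-z-U)$. Classes modulo powers of $p$ are nested or disjoint, so the maximal unbalanced classes are disjoint. The number of possible $y$ is therefore at most $\sum_U e^{-\lambda}|A \cap U| \leq e^{-\lambda}n$.

Summing over $z$, at most $e^{-\lambda}n^2$ triples have $\Delta(x,y) > \lambda$. Now integrate over $\lambda > 0$.
\end{proof}

The second step is to show that the numbers $A_j(x)$ and $B_j(y)$ typically fall in large jumps, so that a random threshold is unlikely to separate them. This comes from the equality case of the Cauchy--Schwarz inequality.

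\begin{lemma}\label{lem:one_step}
There is a constant $\kappa = \kappa(p) > 0$ with the following property. Let $\alpha, \beta, \nu$ be probability distributions on $\Z/p\Z$, and put
\[
D = 1 - \sum_{u + v + w = 0} \alpha_u \sqrt{\beta_v \nu_w}.
\]
Then $D \geq 0$. If $\max_v \beta_v \geq 2/p$, then $D \geq \kappa \sum_u \alpha_u(1 - \alpha_u)$.
\end{lemma}

\begin{proof}
Let $F(u) = \sum_w \sqrt{\beta_{-u-w}\nu_w}$, so that
\begin{equation}\label{eqn:D}
D = \frac12 \sum_{u, u'} \alpha_u \alpha_{u'} \bigl(2 - F(u) - F(u')\bigr).
\end{equation}
By Cauchy--Schwarz, $F(u) \leq 1$, with equality only if $\beta_{-u-w} = \nu_w$ for all $w$. In particular, every term in \eqref{eqn:D} is nonnegative.

If $F(u) = F(u') = 1$ with $u \neq u'$, then $\beta$ is invariant under translation by $u - u'$, and so is uniform because $p$ is prime. Thus, on the compact set of pairs $(\beta, \nu)$ with $\max_v \beta_v \geq 2/p$, the continuous functions $2 - F(u) - F(u')$ with $u \neq u'$ have a positive lower bound $2\kappa$. Inserting this into \eqref{eqn:D} gives $D \geq \kappa \sum_{u \neq u'} \alpha_u\alpha_{u'}$, as claimed.
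\end{proof}

Say that an index $j \geq 0$ is \emph{gentle} for the triple $(x,y,z)$ if
\[
A_{j+1}(x) \geq \tfrac{2}{p} A_j(x) \quad \text{and} \quad B_{j+1}(y) \geq \tfrac{2}{p} B_j(y),
\]
and let
\[
G(x,y) = \sum_{j \text{ gentle}} \log \frac{A_j(x)}{A_{j+1}(x)}.
\]
The same sum over all $j$ equals $\log n$. The next lemma says that the gentle indices account for very little of this.

\begin{lemma}\label{lem:gentle}
The sum of $G(x,y)$ over all triples is $O_p(n^2)$.
\end{lemma}

\begin{proof}
Let
\[
Q_j = \sum_{U, V, W} |A \cap U| \sqrt{|B \cap V|\,|C \cap W|},
\]
where $U, V, W$ run over classes modulo $p^j$ with sum zero in $\Z/p^j\Z$. Since $Q_0 = n^2$ and every $Q_j$ is nonnegative, it is enough to prove for each $j$ that
\begin{equation}\label{eqn:telescope}
\sum_{\substack{\text{triples for which}\\ j \text{ is gentle}}} \log \frac{A_j(x)}{A_{j+1}(x)} \leq \frac{p}{2\kappa}\,(Q_j - Q_{j+1}).
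\end{equation}

We compare the contributions of a single choice of $U, V, W$ to the two sides. Let $a, b, c$ be the sizes of $A \cap U$, $B \cap V$ and $C \cap W$. We may assume that these are positive, since otherwise both contributions vanish. Choose representatives $r_1, r_2, r_3$ of $U, V, W$ with $r_1 + r_2 + r_3 = 0$. For $u \in \Z/p\Z$, let $\alpha_u$ be the proportion of $A \cap U$ in the subclass $r_1 + up^j + p^{j+1}\Z$, and define $\beta_v$ and $\nu_w$ likewise from $B \cap V$ and $C \cap W$. Three such subclasses have sum zero exactly when $u + v + w = 0$. So the contribution to $Q_j - Q_{j+1}$ is $a\sqrt{bc}\,D$, where $D \geq 0$ is as in Lemma \ref{lem:one_step}.

The contribution to the left hand side of \eqref{eqn:telescope} is zero unless $\max_v \beta_v \geq 2/p$, so assume that this holds. Each $x \in A \cap U$ belongs to at most $\min(b,c) \leq \sqrt{bc}$ triples in $U \times V \times W$. If $j$ is gentle for one of them and $x$ lies in the subclass indexed by $u$, then $\alpha_u \geq 2/p$, and the corresponding summand is
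\[
\log \frac{1}{\alpha_u} \leq \frac{1 - \alpha_u}{\alpha_u} \leq \frac{p}{2}(1 - \alpha_u).
\]
That subclass contains $a\alpha_u$ elements of $A$. The contribution to the left hand side is therefore at most
\[
\frac{p}{2}\, a\sqrt{bc} \sum_u \alpha_u(1 - \alpha_u) \leq \frac{p}{2\kappa}\, a\sqrt{bc}\, D,
\]
by Lemma \ref{lem:one_step}. This proves \eqref{eqn:telescope}.
\end{proof}

Together, the two steps give the estimate that we need.

\begin{proposition}\label{prop:levels}
Choose $t$ uniformly at random from $(0, \log n]$. Then the expected number of triples with $h_{p,t}(x;A) > h_{p,t}(y;B)$ is at most
\[
\left(\frac{2}{\log(p/2)} + O_p\Bigl(\frac{1}{\log n}\Bigr)\right) n^2.
\]
\end{proposition}

\begin{proof}
Fix a triple. If $h_{p,t}(x;A) = j > h_{p,t}(y;B)$, then
\[
\max\bigl(\log A_{j+1}(x),\, \log B_j(y)\bigr) < t \leq \log A_j(x).
\]
This confines $t$ to an interval whose length is at most $\log(A_j(x)/A_{j+1}(x))$, and also at most $\Delta(x,y)$. We use the first bound when $j$ is gentle, and the second when it is not.

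At an index which is not gentle, the product $A_j(x)B_j(y)$ falls by a factor of more than $p/2$. This product starts at $n^2$ and ends at $1$, so there are at most $2\log n/\log(p/2)$ such indices. Hence
\[
\mathbb{P}\bigl(h_{p,t}(x;A) > h_{p,t}(y;B)\bigr) \leq \frac{2\Delta(x,y)}{\log(p/2)} + \frac{G(x,y)}{\log n}.
\]
Sum over all triples, and apply Lemmas \ref{lem:maximal} and \ref{lem:gentle}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $p < q$ be odd primes, let $(a_1,a_2,a_3) = (1,p,q)$, and let $S \subseteq \Z$ have size $n \geq 2$. Given $t \in (0, \log n]$, call a solution to \eqref{eqn:main} in $S$ \emph{good} if, for each $\ell \in \{p,q\}$, the three levels
\[
h_{\ell,t}(a_ix_i;\, a_i \cdot S), \qquad i = 1, 2, 3,
\]
are equal. If three numbers are not all equal, then one of them exceeds the next in cyclic order. So we apply Proposition \ref{prop:levels} six times, to both primes and to the three cyclic shifts of $(S,\, p \cdot S,\, q \cdot S)$. It follows that we can fix a value of $t$ for which all but
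\begin{equation}\label{eqn:bad}
\left(\frac{12}{\log(p/2)} + o(1)\right)n^2
\end{equation}
of the solutions are good.

It remains to count the good solutions, which we do as in \cite[Lemma 3.4]{Aaronson}. Give each $x \in S$ the label
\[
d(x) = \bigl(h_{p,t}(x;S),\, h_{q,t}(x;S)\bigr) \in \Z^2,
\]
and let $S_u$ be the set of elements with label $u$. Put $e_1 = (0,0)$, $e_2 = (1,0)$ and $e_3 = (0,1)$. By \eqref{eqn:dilate}, a solution is good exactly when $d(x_i) + e_i$ has the same value $u$ for $i = 1,2,3$. Applying Lemma \ref{lem:three_sets} to the sets $a_i \cdot S_{u - e_i}$ and summing over $u$, we find that the number of good solutions is at most
\begin{equation}\label{eqn:good}
\frac14 \sum_{u \in \Z^2} \sum_{i < j} |S_{u - e_i}||S_{u - e_j}| + \frac{3n}{4}.
\end{equation}

The six differences $e_i - e_j$ with $i \neq j$ are distinct, so no unordered pair of labels occurs twice in this sum. Colour the label $(u_1,u_2)$ by $u_1 + 2u_2 \bmod 3$. Then $e_1, e_2, e_3$ have different colours, and hence so do the two labels in each pair. If $X_c$ is the number of elements of $S$ whose label has colour $c$, the double sum in \eqref{eqn:good} is therefore at most
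\[
X_0X_1 + X_1X_2 + X_2X_0 \leq \frac{(X_0 + X_1 + X_2)^2}{3} = \frac{n^2}{3}.
\]
So there are at most $\frac{1}{12}n^2 + \frac34 n$ good solutions. Adding \eqref{eqn:bad} gives \eqref{eqn:explicit}, and Theorem \ref{thm:main} follows on taking $p > 2e^{12/\eps}$. \qed

\begin{remark*}
Theorem \ref{thm:main} asks for only one equation for each $\eps$, and primes make the proof shortest. Aaronson's proof uses the coefficients $1, M, M+1$, and he notes that it applies to many others. It is observed in \cite[Section 5]{RSXZZ} that his argument gives $\gamma_{1,M,M+1} \leq \frac{1}{12} + O((\log M)^{-c})$ for some $c > 0$, which may be compared with \eqref{eqn:explicit}.
\end{remark*}

\section{Equations in $k$ variables}\label{sec:k}

Let $k \geq 3$, and let $\xi_1, \dots, \xi_k$ be independent and uniform on $[-\frac12, \frac12]$. Write $\sigma_k$ for the density of $\xi_1 + \dots + \xi_k$ at $0$. By Fourier inversion, $\sigma_k = \int_{\R} (\frac{\sin \pi x}{\pi x})^k\,dx$. Aaronson showed that every equation $a_1x_1 + \dots + a_kx_k = 0$ has at least $(\sigma_k/k^{k-1} - o(1))|S|^{k-1}$ solutions in suitable large sets $S$, and proved the following converse.

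\begin{theorem}[{\cite[Theorem 4.5]{Aaronson}}]\label{thm:k}
For each $\eps > 0$, some equation $a_1x_1 + \dots + a_kx_k = 0$ with nonzero coprime coefficients has at most
\[
\left(\frac{\sigma_k}{k^{k-1}} + \eps\right)|S|^{k-1}
\]
solutions in every sufficiently large finite set $S \subseteq \Z$.
\end{theorem}

Proposition \ref{prop:levels} applies here unchanged, so we only need a substitute for Lemma \ref{lem:three_sets}. For this we quote two classical results.

\begin{theorem}[\cite{Gabriel}; see also {\cite[Theorem 1]{Lev}}]\label{thm:gabriel}
If $A_1, \dots, A_k \subseteq \Z$ have odd sizes, then $N(A_1, \dots, A_k)$ does not decrease when every $A_i$ is replaced by the interval of $|A_i|$ integers centred at $0$.
\end{theorem}

\begin{theorem}[\cite{Busemann}]\label{thm:busemann}
If $K \subseteq \R^k$ is a convex body with $K = -K$, then $s \mapsto \|s\|_2/\vol_{k-1}(K \cap s^{\perp})$, taken to be $0$ at $s = 0$, is a norm on $\R^k$.
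\end{theorem}

These give a quick proof of the following bound, which is \cite[Lemma 4.7]{Aaronson}.

\begin{lemma}\label{lem:k_sets}
If $A_1, \dots, A_k \subseteq \Z$ have sizes $s_1, \dots, s_k$, with mean $m$, then
\[
N(A_1, \dots, A_k) \leq \frac{\sigma_k}{k} \sum_i \prod_{j \neq i} s_j + O_k(m^{k-2}).
\]
\end{lemma}

\begin{proof}
We may assume that no set is empty. Adding an element to a set changes the right hand side by $O_k(m^{k-2})$, so we may also assume that the sizes are odd. By Theorem \ref{thm:gabriel}, the left hand side is then at most the number of lattice points in the polytope
\[
P = \bigl\{y \in \R^{k-1} : |y_i| \leq s_i/2 \text{ for all } i < k, \ |y_1 + \dots + y_{k-1}| \leq s_k/2\bigr\}.
\]
The boundary of $P$ meets $O_k(m^{k-2})$ unit lattice cubes, so this number is $\vol(P) + O_k(m^{k-2})$.

Now $\vol(P) = s_1 \cdots s_k f(s)$, where $f(s)$ is the density of $\sum_i s_i\xi_i$ at $0$. With $K = [-\frac12,\frac12]^k$, we have $f(s) = \vol_{k-1}(K \cap s^\perp)/\|s\|_2$. By Theorem \ref{thm:busemann}, $1/f$ is convex, and it is symmetric in the coordinates. Averaging over the cyclic shifts of $s$ gives
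\[
f(s) \leq f(m, \dots, m) = \frac{\sigma_k}{m} \leq \frac{\sigma_k}{k}\sum_i \frac{1}{s_i}.
\]
Multiplying by $s_1 \cdots s_k$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:k}]
Take $a_1 = 1$, let $a_2 < \dots < a_k$ be odd primes, and let $|S| = n$. Read indices modulo $k$. For each $i$, once all variables except $x_i, x_{i+1}, x_{i+2}$ are fixed, the solutions correspond to zero-sum triples in $a_i \cdot S$, $a_{i+1} \cdot S$ and a translate of $a_{i+2} \cdot S$. Apply Proposition \ref{prop:levels} to these sets, and sum over the $n^{k-3}$ values of the fixed variables, the $k$ values of $i$ and the $k-1$ primes. We obtain a value of $t$ such that all but
\begin{equation}\label{eqn:bad_k}
\left(\frac{2k(k-1)}{\log(a_2/2)} + o(1)\right)n^{k-1}
\end{equation}
of the solutions are good, in the sense that $h_{\ell,t}(a_ix_i;\, a_i \cdot S)$ is independent of $i$ for each $\ell \in \{a_2, \dots, a_k\}$.

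Give $x \in S$ the label $d(x) = (h_{a_2,t}(x;S), \dots, h_{a_k,t}(x;S))$, and define $S_u$ as before. Let $e_1 = 0$, and let $e_2, \dots, e_k$ be the standard basis of $\Z^{k-1}$. By \eqref{eqn:dilate}, $d(x_i) + e_i$ is independent of $i$ in a good solution. Lemma \ref{lem:k_sets} therefore bounds the number of good solutions by
\[
\frac{\sigma_k}{k} \sum_{u \in \Z^{k-1}} \sum_i \prod_{j \neq i} |S_{u - e_j}| + O_k(n^{k-2}).
\]
For the error term, note that the means $m$ arising from the different $u$ add up to $n$.

Colour the labels using the homomorphism $\Z^{k-1} \to \Z/k\Z$ which sends $e_i$ to $i - 1$, and let $X_c$ count the elements of $S$ whose label has colour $c$. The set $\{u - e_j : j \neq i\}$ consists of $k - 1 \geq 2$ labels of different colours. It determines $u$ and $i$, because the differences $e_j - e_{j'}$ with $j \neq j'$ are distinct. So the double sum is at most
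\[
\sum_c \prod_{c' \neq c} X_{c'} \leq k\left(\frac{n}{k}\right)^{k-1},
\]
by Maclaurin's inequality. Thus there are at most $\sigma_k (n/k)^{k-1} + O_k(n^{k-2})$ good solutions. The theorem follows on adding \eqref{eqn:bad_k} and taking $a_2$ large.
\end{proof}

\section{Systems of two equations}\label{sec:systems}

Aaronson also showed that Proposition \ref{prop:lower} has no analogue for two equations in four variables \cite[Theorem 5.1]{Aaronson}. This follows by taking $p$ large in the next theorem, which concerns the system that he used.

\begin{theorem}
Let $p$ be an odd prime. The system $x + y = z$, $x + py = w$ has at most
\[
\left(\frac{4}{\log(p/2)} + o(1)\right)|S|^2
\]
solutions in a finite set $S \subseteq \Z$.
\end{theorem}

\begin{proof}
By \eqref{eqn:dilate}, whatever the value of $t$, every solution satisfies
\[
h_{p,t}(x;S) > h_{p,t}(y;S) \qquad \text{or} \qquad h_{p,t}(py;\, p \cdot S) > h_{p,t}(x;S).
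\]
Each of the zero-sum triples $(x,y,-z)$ and $(py,x,-w)$ determines the solution. So it suffices to apply Proposition \ref{prop:levels} to $(S, S, -S)$ and to $(p \cdot S, S, -S)$, and add the two bounds.
\end{proof}

\end{document}
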